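# Global dynamics of the phantom model with O(N) symmetry in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phantom fields can drive the accelerated expansion of the universe, but they often lead to future singularities. We determine the global evolution of the O(N) phantom in effective loop quantum cosmology (LQC) for a general decreasing potential. All solutions with nonzero O(N) charge are causally geodesically complete if and only if $\liminf_{R\to0}R^2V(R)=0$. In that case they bounce once and approach a global attractor if $V(0^+)\le\rho_c$, and they oscillate forever otherwise. For $V\propto R^{-n}$ with $0<n<2$, charge and loop corrections together remove a singularity that neither removes alone. For a class of flat potentials, including the exponential one, we prove that an open set of charged solutions oscillates between fixed bounds on the scale factor. For the single field with exponential potential, at most countably many trajectories do so. Thus the O(N) symmetry changes the fate of the universe, contrary to the conclusion drawn earlier from the critical points.

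## 1 Introduction

Observations of the microwave background and of supernovae indicate a nearly flat universe whose expansion is speeding up [1]. One candidate for the cause is the phantom field [2], which has negative kinetic energy and $w<-1$. In general relativity (GR) it can end the universe in finite time.

Li *et al.* introduced quintessence and phantom fields with O(N) symmetry [3], and Setare and Saridakis treated the quintom [4]. In these models a conserved charge adds a centrifugal term to the field equation.

In LQC the energy density is bounded [5], and Sami *et al.* showed that the big rip of a phantom fluid is replaced by a recollapse [6]. Samart and Gumjudpai, and Naskar and Ward, found that a phantom field makes the Hubble parameter oscillate [7]. Sun *et al.* [8] studied the O(N) phantom with exponential potential. They found two saddle points and no attractor, and concluded that in LQC the symmetry affects only details of the evolution.

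Cailleteau *et al.* [9] showed, numerically and by an approximate solution, that the single-field oscillations on an unbounded exponential potential end in a sudden singularity. They also observed that a bounded potential avoids it. Singh, and Saini and Singh, showed that LQC excludes strong singularities but allows sudden ones [10]. Zonunmawia *et al.* extended the analysis of critical points to other potentials, including inverse powers [11]. In closed cyclic models the size of the universe can drift from cycle to cycle, as found numerically by Sahni and Toporensky and by Dupuy and Singh [12]. Invariant tori have been discussed near static closed universes [13].

In this paper we follow the O(N) solutions for all time. Section 4 classifies the charged solutions and finds the sharp condition for completeness, which allows unbounded potentials. Section 5 proves the existence of stable, bounded, eternal oscillations. Section 6 shows that the single-field exponential model has none, for any value of its parameters.

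Several tools are borrowed. The centrifugal barrier, the virial identity and Abel inversion are classical [14]. The use of Moser's theorem [15] to bound forced oscillations goes back to Morris [16]. Circle maps have been used in a similar way for vibrating cavities [17].

## 2 Loop quantum cosmology

We take the effective equations for a flat universe as the definition of the model [5]:

$$H^2=\frac{\kappa^2}{3}\rho\Big(1-\frac{\rho}{\rho_c}\Big),\qquad \dot H=-\frac{\kappa^2}{2}(\rho+p)\Big(1-\frac{2\rho}{\rho_c}\Big),\qquad \dot\rho=-3H(\rho+p).\tag{2.1}$$

The first equation describes an ellipse. With $\omega=\kappa\sqrt{3\rho_c}$ we parametrize it by

$$\rho=\rho_c\sin^2\theta,\qquad 3H=\omega S,\qquad S=\sin\theta\cos\theta .\tag{2.2}$$

Up to a constant factor, $\theta$ is the usual connection variable of LQC. Since $\sin2\theta$ and $\cos 2\theta$ never vanish together, the other two equations are equivalent to

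$$\dot\theta=-\frac{\omega}{2\rho_c}(\rho+p).\tag{2.3}$$

For phantom matter $\theta$ is nondecreasing. The universe *bounces* at $\theta\in\pi\mathbb Z$ and has a *turnaround* at $\theta\in\pi/2+\pi\mathbb Z$. These variables remain regular at $H=0$, where the variables of [8] diverge.

## 3 O(N) Phantom

Let $\Phi\in\mathbb R^N$, $N\ge2$, and $R=|\Phi|$. The charge $\Omega=a^3|\Phi\wedge\dot\Phi|$ is conserved, and [3, 8]

$$\ddot R+3H\dot R-\frac{\Omega^2}{a^6R^3}-\frac{dV}{dR}=0,\qquad \rho=V-\frac12\Big(\dot R^2+\frac{\Omega^2}{a^6R^2}\Big),\qquad p=\rho-2V.\tag{3.1}$$

A solution is *charged* if $\Omega\neq0$. If $\Omega=0$, the field moves on a line and we recover the single-field model with potential $V(|\phi|)$.

We call a solution *singular* if it ends at a finite time with unbounded pressure. We call it *complete* if it exists for all time and its spacetime is causally geodesically complete.

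Introduce

$$\tau=\omega t,\qquad r=\sqrt3\,\kappa R,\qquad v=a^3,\qquad U=V/\rho_c,\qquad \ell=\kappa\Omega\sqrt{3/\rho_c}.$$

With a prime for $d/d\tau$, the equations become

$$\theta'=U-\sin^2\theta=\tfrac12u^2,\qquad u^2\equiv r'^2+\frac{\ell^2}{v^2r^2},\tag{3.2}$$

$$v'=Sv,\qquad (vr')'=vU_r+\frac{\ell^2}{vr^3}.\tag{3.3}$$

They are invariant under $\theta\to\theta+\pi$ and under the time reversal $(\tau,\theta)\to(-\tau,-\theta)$. We shall use three consequences:

$$|(\ln v)'|\le\tfrac12,\qquad \frac{\ell^2}{2v^2}\le r^2U(r),\tag{3.4}$$

$$(vrr')'=v(u^2+rU_r),\tag{3.5}$$

$$(v^2u^2)'=2v^2U_r\,r'.\tag{3.6}$$

The GR equations are obtained by replacing $S$ with $\theta$ and $\sin^2\theta$ with $\theta^2$.

## 4 Evolution of the model

In this section we assume

$$V\in C^2(0,\infty),\qquad dV/dR<0,\qquad V(\infty)=0.\tag{4.1}$$

Write $V_*=V(0^+)\in(0,\infty]$, $U_*=V_*/\rho_c$ and $b=\liminf_{R\to0}R^2V(R)$. Since $u^2\le2U$, a solution can end at a finite time only if $\liminf r=0$.

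We first show that a charged universe cannot contract forever.

**Lemma 1.** *Suppose a charged solution exists for all $\tau\ge0$ and $\theta$ is bounded. Then $\theta$ tends to some $\theta_\infty\in(0,\pi/2]$ modulo $\pi$. Moreover $v\to\infty$, $r\to0$ and $U_*=\sin^2\theta_\infty$.*

*Proof.* The angle increases strictly to a limit, so $\int u^2d\tau<\infty$. The Cauchy–Schwarz inequality gives $r\le C\sqrt{1+\tau}$. If $v$ were bounded, then

$$u^2\ge\frac{\ell^2}{v^2r^2}\ge \frac{c}{1+\tau},$$

which is not integrable. So $v$ is unbounded. As $S$ eventually has one sign, that sign is positive. Hence $v\to\infty$ and $\theta_\infty\in(0,\pi/2]$ modulo $\pi$.

Put $s=\sin^2\theta_\infty>0$. By (3.2), $\liminf U(r)=s$. Suppose $U_*>s$, and define $r_\infty>0$ by $U(r_\infty)=s$.

If $\limsup U(r)>s$, then for some small $\eta>0$ the field crosses the interval $\{s+\eta\le U\le s+2\eta\}$ infinitely often. There $u^2\ge2\eta$ at late times. Each crossing therefore raises $\theta$ by at least $\frac12\int u\,|dr|\ge c>0$, which is impossible.

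Thus $r\to r_\infty$ and $u\to0$. But (3.3) then gives $r''\to U_r(r_\infty)<0$, contradicting $r'\to0$. Hence $U_*=s$ and $r\to0$. ∎

**Theorem 1.** *Under (4.1), all charged solutions are complete if and only if $b=0$. More precisely:*

*(a) If $V_*\le\rho_c$, every charged solution is complete, with exactly one bounce and no turnaround. As $t\to\pm\infty$,*

$$a\to\infty,\quad R\to0,\quad \rho\to V_*,\quad p\to-V_*,\quad H\to\pm\kappa\sqrt{\tfrac13V_*(1-V_*/\rho_c)} .$$

*(b) If $V_*>\rho_c$ and $b=0$, every charged solution is complete and has infinitely many bounces and turnarounds in both time directions.*

*(c) If $b>0$, a nonempty open set of charged solutions is singular. If $R^2V$ is nonincreasing, every charged solution is singular at both ends, after infinitely many bounces.*

*Proof.* By time reversal it suffices to study the future.

Let $b=0$. On a bounded time interval, (3.4) gives $v\le v_{\max}$ for some $v_{\max}$. Choose $r_b<r(0)$ with $r_b^2U(r_b)<\ell^2/(2v_{\max}^2)$. By (3.4) the field cannot reach $r_b$. The solution therefore exists for all time.

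Along a causal geodesic, the affine parameter is $\int(m^2+k^2/a^2)^{-1/2}dt$ with constants $m,k$. Completeness thus follows if $\int\min(1,a)\,dt=\infty$.

(a) Here $\sin^2\theta<U<1$, so we may take $|\theta|<\pi/2$. By Lemma 1 and its time reverse, $\theta$ increases from $-\theta_\infty$ to $\theta_\infty$, and $v\to\infty$ at both ends. All the claims follow.

(b) Lemma 1 gives $\theta\to\infty$. Suppose $\int\min(1,a)\,dt<\infty$. Since $\ln v$ is Lipschitz, $v\to0$. In particular $v$ is bounded, so a single barrier $r_b$ works for all $\tau\ge0$.

At each turnaround $U(r)>1$, so $r_b\le r\le r_1$, where $U(r_1)=1$. By (3.4), $v$ is bounded away from zero at the turnarounds. This contradicts $v\to0$.

(c) Choose $\beta,r_0>0$ such that $r^2U\ge\beta$ for $r\le r_0$, with $r_0^2<\min(\beta/4,\sqrt{2\beta})$. Take initial data with $r<r_0$, $r'<0$ and $\ell^2/v^2<\beta/e$. For $\tau\le1$ we have $\ell^2/v^2\le\beta$, and therefore

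$$r'^2\ge\frac{\beta}{r^2}-2\ge\frac{\beta}{2r^2}.$$

So $r$ reaches zero before $\tau=1$, and $p=\rho-2V\to-\infty$.

Now let $r^2U$ be nonincreasing, and put $D=vrr'$. By (3.5),

$$D'=v(2U+rU_r-2\sin^2\theta)\le-2v\sin^2\theta .$$

Hence $D$ decreases strictly and $r$ is eventually monotone. Suppose the solution exists for all $\tau\geq 0$. Lemma 1 gives $\theta\to\infty$. Then $U(r)\geq1$ at arbitrarily late times, so $r$ has a finite limit $r_\infty$.

If $r_\infty>0$, use

$$r''=U_r-Sr'+\frac{2U-2\sin^2\theta-r'^2}{r}.$$

This shows that $r''$ and $r'''$ are bounded, so the convergence of $r$ implies $r'\to0$ and $r''\to0$. The same formula then makes $\sin^2\theta$ converge, contradicting $\theta\to\infty$.

If $r_\infty=0$, then eventually $D\le-c<0$ and $U(r)$ increases to infinity. From (3.2) and (3.6),

$$\Big[\ln\Big(v^2\Big(1-\frac{\sin^2\theta}{U}\Big)\Big)\Big]'=\frac{\sin^2\theta\;U_r\,r'}{U(U-\sin^2\theta)} .$$

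The right side is integrable at late times, so $v$ has a finite positive limit. Then $(r^2)'=2D/v$ stays below a negative constant, which is impossible.

The solution therefore ends at a finite time with $r\to0$. Near the end $u\ge c/r$, so $\theta$ grows by at least $\frac12\int u\,|dr|=\infty$. ∎

For $V=V_0e^{-\lambda\kappa R}$ with $\lambda>0$ and $V_0<\rho_c$, part (a) gives a de Sitter state attracting every charged solution. It lies at $1/(\kappa R)=\infty$, outside the phase space searched in [8].

The numerical solutions of [8] have $\lambda<0$, which (4.1) excludes. There the singularity found in [9] survives the charge. Indeed, write $U=U_0e^{\sigma r}$ with $\sigma>0$, and suppose a charged solution exists for all $\tau\ge0$. Since $(vr')'>0$, $r$ is eventually monotone. Integrating $r''\ge\sigma U-|r'|/2$ rules out a finite limit. For large $r$ we get $r''\ge\sigma U/2$, so $r'^2\ge U-C$ and $r$ diverges in finite time, a contradiction.

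We now compare with the single field and with GR. Trajectories are counted up to time translation, rescaling of $a$, O(N) transformations and $\theta\to\theta+\pi$.

**Lemma 2.** *Let $\ell=0$ and $U_*>1$. A solution either reaches $r=0$ in finite future time, or has $r'>0$ forever with $r\to\infty$. At most one trajectory does the latter.*

*Proof.* Since $(vr')'<0$, $r$ is eventually monotone. Suppose it never reaches zero.

A limit in $(0,\infty)$ is impossible: integrating $r''=U_r-Sr'$, with $\int|r'|\,d\tau<\infty$, would give $r'\to-\infty$. The limit zero is impossible, because $r'^2\ge2(U-1)$ would stay away from zero. So $r\to\infty$, and $r'>0$ throughout.

Then $U\to0$, so $\theta$ increases to a multiple of $\pi$, which we take to be $0$. Moreover

$$\frac{d\theta}{dr}=\sqrt{\tfrac12\big(U-\sin^2\theta\big)} .$$

The right side increases with $\theta$ on $(-\pi/2,0)$. The distance between two such solutions is therefore nondecreasing for large $r$. As it tends to zero, the solutions coincide. ∎

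**Theorem 2.** *Let $V=V_0(\kappa R)^{-n}$ with $V_0>0$ and $0<n<2$.*

*(a) In LQC every charged solution is complete.*

*(b) In LQC every single-field trajectory, with at most one exception, is singular in the future.*

*(c) In GR every charged solution has $H\to\infty$ at a finite future time.*

*Proof.* Parts (a) and (b) follow from Theorem 1 and Lemma 2.

For (c), the barrier argument continues the solution as long as $\theta$ is bounded. It therefore suffices to exclude existence for all $\tau\ge0$. In that case the proof of Lemma 1, with the GR replacements, gives $\theta\to\infty$. Since $U\ge\theta^2$, we have $r\to0$.

Put $\chi=rr'$. Then $|\chi|\le r\sqrt{2U}\to0$, and (3.5) becomes

$$\chi'+\theta\chi=(2-n)\theta'-n\theta^2 .$$

So $z=(2-n)\theta-\chi$ tends to infinity and eventually satisfies $z'=n\theta^2+\theta\chi\ge cz^2$. This forces blow-up in finite time. ∎

## 5 Stability of the oscillations

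Eternal oscillation does not by itself bound the size of the universe. To study this we use $\theta$ as time, which is allowed for every charged solution. With $\Pi=vr'$, Eq. (3.2) gives

$$v(r,\Pi,\theta)=\left[\frac{\Pi^2+\ell^2/r^2}{2(U-\sin^2\theta)}\right]^{1/2}.$$

Dividing $r'=\Pi/v$ and the second equation of (3.3) by $\theta'$, we obtain

$$\frac{dr}{d\theta}=\frac{\partial(2v)}{\partial\Pi},\qquad \frac{d\Pi}{d\theta}=-\frac{\partial(2v)}{\partial r}.$$

The model is thus a periodically forced Hamiltonian system whose Hamiltonian is twice the volume.

Write $V=\rho_cF(\lambda\kappa R)$ with $\lambda>0$, and set

$$y=\lambda\kappa R,\qquad P=\frac{a^3\dot R}{\lambda\kappa\Omega},\qquad \epsilon=\lambda\sqrt{2/3}.$$

In the canonical variables $(y,P)$ the Hamiltonian is $\epsilon K$, where

$$K=\left[\frac{P^2+y^{-2}}{F(y)-\sin^2\theta}\right]^{1/2},\qquad a^3=\frac{\lambda\kappa\Omega}{\sqrt{2\rho_c}}\,K.\tag{5.1}$$

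We consider profiles with the following two properties.

* **(F1)** For some $y_1>0$, $F$ is analytic on $(0,y_1]$ and $F>1$ on $(0,y_1)$, while $F(y_1)=1$ and $F_y(y_1)<0$.
* **(F2)** $F=y^{-n}B(y)$ with $0\le n<2$, where $B$ is analytic at $0$ and $B(0)>0$. If $n=0$, we require $B(0)>1$.

Nothing is assumed for $y>y_1$. Examples are the exponential and Gaussian potentials with $V_0>\rho_c$, and the inverse powers with $0<n<2$.

We call a solution *bounded cyclic* if it exists for all time, has infinitely many bounces in both directions, and keeps $a$, $1/a$, $R$, $1/R$, $p$ and $\dot H$ bounded.

**Theorem 3.** *(a) Assume (F1) and (F2), and let $\mathcal C\subset(0,y_1)\times\mathbb R$ be compact. There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, every charged solution with $(y,P)\in\mathcal C$ at some turnaround is bounded cyclic.*

*(b) Let $V=V_0e^{-\lambda\kappa R}$, and let $\mathcal C\subset(0,\infty)\times\mathbb R$ be compact. There is a constant $C$ such that the same conclusion holds for every $\lambda>0$ whenever $V_0>C\rho_c$.*

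The strip in (a) contains all charged turnaround data with $y<y_1$. Taking $\mathcal C$ with nonempty interior gives an open set of bounded cyclic solutions. They are stable in the sense that nearby homogeneous data are again bounded cyclic.

We use Moser's small twist theorem [15] in the following form. Let $\alpha(I)$ be smooth, with nonvanishing derivative on a closed interval. There are an integer $k$ and $\eta>0$, independent of $h\in(0,1]$, with this property. Suppose the smooth annulus map

$$(\psi,I)\mapsto\big(\psi+h[\alpha(I)+e_1(\psi,I)],\ I+h\,e_2(\psi,I)\big)\tag{5.2}$$

satisfies $\|e_1\|_{C^k}+\|e_2\|_{C^k}<\eta$, and every closed curve encircling the annulus meets its image. Then the map has an invariant closed curve encircling the annulus. The intersection condition holds whenever the map preserves $\oint I\,d\psi$.

The main task is to verify the twist condition. The average of $K$ over $\theta$ is

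$$\bar K=\frac{\sqrt{1+y^2P^2}}{g(y)},\qquad g=\frac{y}{M},\qquad M=\frac1\pi\int_0^\pi\frac{d\theta}{\sqrt{F-\sin^2\theta}}.\tag{5.3}$$

**Lemma 3.** *Assume (F1) and (F2). For large $E$, the set $\bar K=E$ is a regular closed curve, and the enclosed discs exhaust $(0,y_1)\times\mathbb R$. The enclosed area $2\pi I(E)$ satisfies $d^2I/dE^2\ne0$ for arbitrarily large $E$. The same holds on $(0,\infty)\times\mathbb R$ if $g=ye^{-y/2}$.*

*Proof.* Near $y_1$, put $d=F-1$. As $d\to0$, $M$ is of order $\ln(1/d)$ and $-\partial M/\partial d$ is of order $1/d$. Hence $g$ decreases to zero with nonzero derivative, and $g\ge c/|\ln(y_1-y)|$.

Near $0$, we have $g=y^\nu G(y,y^n)$, where $\nu=1-n/2>0$ and $G$ is analytic and positive near the origin. For $n=0$ the second argument is omitted, here and below. So $g$ rises from zero with nonzero derivative.

For small $L$, the set $\{g>L\}$ is therefore an interval $(y_-,y_+)$. This proves the claims about the level curves, with $E=1/L$. The bound on $g$ gives

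$$0<y_1-y_+(L)\le e^{-c/L}.\tag{5.4}$$

Substituting $y_-=L^{1/\nu}e^Y$ in $g(y_-)=L$ and using the analytic implicit function theorem, we find

$$\ln y_-=\nu^{-1}\ln L+Y(L^{1/\nu},L^{n/\nu}),\tag{5.5}$$

with $Y$ analytic near the origin.

The area is $2\pi I=2E\,A(1/E)$, where

$$A(L)=\int(g^2-L^2)_+^{1/2}\,\frac{dy}{y}.$$

Thus $\pi\,d^2I/dE^2=L^3\,d^2A/dL^2$. If the lemma fails, then $A=A_0+A_1L$ on some interval $(0,L_0)$.

Interchanging the order of integration gives Abel's identity

$$\int_z^\infty\frac{A(\sqrt s)}{\sqrt{s-z}}\,ds=\frac\pi2\int(g^2-z)_+\frac{dy}{y}.\tag{5.6}$$

On the left, the range $s>L_0^2$ contributes a function analytic at $z=0$. The remaining integral is elementary, and equals $-\frac12A_1z\ln z$ plus a function analytic at $z=0$. The derivative of the right side is $-\frac\pi2\ln(y_+/y_-)$, evaluated at $L=\sqrt z$. Hence

$$\ln(y_+/y_-)=c_1\ln L+Z(L^2),\tag{5.7}$$

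with $Z$ analytic at $0$.

By (5.5) and (5.7), $\ln(y_1/y_+)$ is a multiple of $\ln L$ plus a convergent power series in $L^{1/\nu}$, $L^{n/\nu}$ and $L^2$. By (5.4) it tends to zero, so the logarithm is absent. The exponents in the series have no finite accumulation point. The series therefore either vanishes identically or is asymptotic to a nonzero multiple of a power of $L$. Both possibilities contradict (5.4).

For $g=ye^{-y/2}$ the level curves are again closed, and failure of the lemma again implies (5.7). But here

$$\ln(y_+/y_-)=\ln(1/L)+\ln\ln(1/L)+O(1),$$

which is incompatible with (5.7). ∎

*Proof of Theorem 3.* (a) By Lemma 3, choose a narrow annulus of level curves of $\bar K$ that surrounds $\mathcal C$ and on which $\bar K_{II}\ne0$. Here $(I,\psi)$ are action–angle variables for $\bar K$.

The function $K$ is analytic on $(0,y_1)\times\mathbb R$ and $\pi$-periodic in $\theta$. Expanding the flow in $\epsilon$, the map from one turnaround to the next is

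$$\psi\mapsto\psi+\epsilon\,[\pi\bar K_I+O(\epsilon)],\qquad I\mapsto I+\epsilon\,O(\epsilon),$$

with the remainders estimated in $C^k$. As a Hamiltonian period map it preserves $\oint I\,d\psi$. For small $\epsilon$, Moser's theorem gives an invariant curve.

The solutions through this curve sweep out an invariant torus in the space $(y,P,\theta\bmod\pi)$. The torus stays close to the annulus, so it encloses $\mathcal C$, and no solution can cross it. Inside it, $y$ lies in a compact subset of $(0,y_1)$ and $P$ is bounded.

Consequently both $K$ and $\theta'=F-\sin^2\theta$ stay between positive constants. By (5.1) and $3\dot H=\omega^2\theta'\cos2\theta$, the solution is bounded cyclic.

(b) Put $\delta=\rho_c/V_0$ and $\tilde\epsilon=\epsilon\sqrt\delta$. The Hamiltonian is $\tilde\epsilon K_\delta$, where

$$K_\delta=\left[\frac{P^2+y^{-2}}{e^{-y}-\delta\sin^2\theta}\right]^{1/2}.$$

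The function $K_0$ has the form (5.3) with $g=ye^{-y/2}$. Choose an annulus for $K_0$ as before. On it $K_\delta=K_0(I)+O(\delta)$ with all derivatives.

If $\tilde\epsilon\le1$, the period map has the form (5.2), with $h=\tilde\epsilon$, $\alpha=\pi\,dK_0/dI$ and $e_1,e_2=O(\delta)$.

If $\tilde\epsilon>1$, use $\psi$ as time and $(\theta,E=K_\delta)$ as coordinates. Since $dE/d\theta=\partial_\theta K_\delta=O(\delta)$,

$$\frac{d\theta}{d\psi}=\frac1{\tilde\epsilon}\Big[\frac{dI}{dE}+O(\delta)\Big],\qquad \frac{dE}{d\psi}=\frac{O(\delta)}{\tilde\epsilon},$$

where $I(E)$ is the action of $K_0$. The return map to $\psi=0$ has the form (5.2), with $h=1/\tilde\epsilon$ and $\alpha=2\pi\,dI/dE$. It preserves $\oint E\,d\theta$, by the invariance of $\oint(I\,d\psi-\tilde\epsilon E\,d\theta)$.

In both cases the remainders are uniform in $\tilde\epsilon$. For small $\delta$ we obtain an invariant torus enclosing $\mathcal C$ for every $\lambda$, and we conclude as in (a). ∎

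## 6 Comparison with the single-field model

For potentials with a pole, Lemma 2 already excludes stable oscillations of the single field. The exponential potential requires a different argument, because its single-field solutions pass through $\phi=0$ with finite speed.

**Theorem 4.** *Let $V=V_0e^{-\lambda\kappa|\phi|}$ with any $\lambda>0$ and $V_0>\rho_c$. Apart from at most countably many periodic trajectories, every single-field solution has $\ln a$ unbounded as $t\to\infty$.*

Write $U=U_0e^{-\sqrt2\mu r}$ with $\mu=\lambda/\sqrt6$. An *excursion* starts at $r=0$ with $r'>0$ and is determined by its initial angle $x\in\mathbb R/\pi\mathbb Z$. If it returns to $r=0$, let $f(x)$ be the angle at its return. Returns are transversal, so $f$ is analytic where it is defined.

By Lemma 2 and its time reverse, a solution with $r'=0$ at a large value of $r$ belongs to a returning excursion. Such excursions therefore reach arbitrarily large $r$. By compactness of the circle, some excursion does not return. Its initial angle $x_*$ is unique by Lemma 2.

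Time reversal gives

$$f(-f(x))=-x.\tag{6.1}$$

For a variation of a solution, (3.2) gives $\delta\theta'=r'\delta r'=U_r\delta r-2S\delta\theta$. Together with (3.3), this shows that $v(\delta\theta-\frac12r'\delta r)$ is constant. Evaluating it at both ends of an excursion,

$$f_x=v_{\rm start}/v_{\rm return}>0.\tag{6.2}$$

By (6.1) and (6.2), setting $f(x_*)=-x_*$ makes $f$ an orientation-preserving homeomorphism of the circle.

**Lemma 4.** *Along the excursion from $x_*$ we have $v\to0$. Moreover $\liminf_{x\to x_*}|\ln f_x|\ge\pi/\mu$.*

*Proof.* Fix $r_2$ with $U_2=U(r_2)<1$, and consider the part of an excursion with $r\ge r_2$. There we may take $|\theta|<\pi/2$. Define a continuous angle $\varphi$ by

$$\sin\theta=\sqrt U\cos\varphi,\qquad r'=\sqrt{2U}\sin\varphi .$$

The equations of motion give $\varphi'=-\mu\sin\theta-r'\cos\theta/\sqrt2$. Hence $J=\frac12\ln U-\mu^2\ln v-\mu\varphi$ satisfies

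$$J'=\mu(1-\cos\theta)\big(\mu\sin\theta-r'/\sqrt2\big),\qquad |J'|\le\mu(1+\mu)U^{3/2}.$$

We also have $\sqrt2\mu U=-r''-Sr'$ and $|S|\le\sqrt U$. Since $r$ has at most one maximum,

$$\sqrt2\mu\int U\,d\tau\le2\sqrt{2U_2}+2\int_{r_2}^\infty\sqrt U\,dr\le C\sqrt{U_2}.$$

So the total variation of $J$ in $r\geq r_2$ is at most $CU_2$, where $C$ depends only on $\mu$.

On the excursion from $x_*$ we have $\theta<0<r'$ in this region, so $\varphi$ is bounded. Since $U\to0$ and $J$ is bounded, $v\to0$.

Now let $x\to x_*$. The reversed excursion starts at $-f(x)$, which also tends to $x_*$. The states on entering and leaving $r\ge r_2$ therefore become time reverses of each other. This has two consequences:

* The ratios $v_{\rm in}/v_{\rm start}$ and $v_{\rm out}/v_{\rm return}$ have the same positive limit.
* The difference $\varphi_{\rm out}-\varphi_{\rm in}$ tends to $\pi$ modulo $2\pi$.

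As $U$ is the same at entry and exit, the bound on $J$ and (6.2) give

$$\liminf_{x\to x_*}|\ln f_x|\ge\frac\pi\mu-\frac{CU_2}{\mu^2}.$$

Letting $r_2\to\infty$ completes the proof. ∎

*Proof of Theorem 4.* Suppose $\ln v$ is bounded in the future. By Lemmas 2 and 4 and continuity, the solution makes infinitely many excursions, and their initial angles $x_j=f^j(x_0)$ avoid a neighbourhood of $x_*$. By (6.2), $(f^j)_x(x_0)$ is bounded away from zero.

Modify $f$ inside that neighbourhood to obtain a smooth diffeomorphism $\tilde f$. Denjoy's theorem [18] says that every orbit of a $C^2$ circle diffeomorphism with irrational rotation number is dense. Our orbit is not dense, so $\tilde f$ has periodic points, of some period $m$.

Suppose $x_0$ is not periodic. Let $\Delta$ be the arc from $x_0$ to $x_m$ that contains no periodic point. Its images under $\tilde f^m$ have disjoint interiors, so $\sum_j|\tilde f^j\Delta|<\infty$. Since $\ln\tilde f_x$ is Lipschitz, the chain rule and the mean value theorem give

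$$(\tilde f^j)_x(x_0)\le C\,\frac{|\tilde f^j\Delta|}{|\Delta|}\to0,$$

a contradiction. So $x_0$ is periodic.

It remains to count the periodic points of $f$. They share one minimal period $m$, and $f^m$ is analytic outside the finite set $\{f^{-j}(x_*):0\le j<m\}$. If they were uncountable, $f^m$ would be the identity on one of the complementary arcs. By continuity $x_*$ would have period $m$. Conjugating by a power of $f$, we see that $f^m$ would be the identity on one side of $x_*$.

The map $Q=f^{m-1}$ is then analytic near $-x_*$ and sends it to $x_*$. Eq. (6.1) implies $Q(-Q(x))=-x$. Differentiating at $-x_*$ gives $Q_x(-x_*)=1$. Since $Q\circ f$ is the identity on one side of $x_*$, we get $f_x\to1$ from that side. This contradicts Lemma 4. ∎

Table 1 collects the comparison.

| Potential | Single field | Nonzero O(N) charge |
|---|---|---|
| $V_0e^{-\lambda\kappa R}$, $\lambda>0$, $V_0>\rho_c$ | $\ln a$ unbounded, except on countably many trajectories | All complete and cyclic; an open set is bounded for small $\lambda$ or large $V_0$ |
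| $V_0(\kappa R)^{-n}$, $0<n<2$ | Singular, with at most one exception | All complete and cyclic; an open set is bounded for large $V_0$ |
| $V_0(\kappa R)^{-n}$, $n\ge2$ | Singular, with at most one exception | All singular |

*Table 1: The future of the phantom universe in LQC. For inverse powers, Theorem 3(a) is applied with $\lambda=(\rho_c/V_0)^{1/n}$.*

## 7 Conclusions

We have classified the charged solutions of the O(N) phantom in LQC for decreasing potentials. They are all complete exactly when $\liminf_{R\to0}R^2V=0$. The height of the potential relative to $\rho_c$ then decides between a single bounce and eternal oscillation.

The symmetry changes the dynamics in two ways that the critical points do not reveal. First, LQC keeps the volume finite over finite times, so the centrifugal barrier survives and removes the singularity of inverse power potentials with $n<2$. Second, the charge produces invariant tori that bound the scale factor forever on an open set of initial data. The single-field exponential model has no such set.

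These results concern homogeneous solutions of the effective equations (2.1), which we assume to hold also where $V>\rho_c$. The thresholds in Theorem 3 are not explicit. We have not decided whether, for fixed parameters, some charged solutions in Theorem 1(b) have unbounded scale factor.
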